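# Essential enhancements for plaquette percolation, and strict inequalities for random surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider percolation of $k$-dimensional plaquettes in $\mathbb Z^d$, for $1\le k\le d-1$, with homology taken over a field. We prove the Aizenman–Grimmett enhancement theorem for this model. Any local rule that can create a surface reaching to infinity strictly lowers the critical points for the area law and the perimeter law, however sparsely it is applied. Any rule that can destroy such a surface strictly raises them. We also treat giant cycles on the torus, and prove strict monotonicity in the coupling constants for Potts lattice gauge theory. The local surgery of surfaces is obtained from a conservation law for pivotal plaquettes.

**Keywords:** plaquette percolation, enhancement, critical point, area law, lattice gauge theory, matroid.

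**MSC2020:** 60K35, 82B43, 05B35

## 1 Introduction

In *plaquette percolation* each $k$-dimensional face of the cubical lattice is open with probability $p$, and one asks whether a large $(k-1)$-dimensional cycle bounds an open surface. The probability of this event decays exponentially in the enclosed area when $p$ is small, and no faster than exponentially in the perimeter when $p$ is large. The case $k=1$ is bond percolation. Aizenman, Chayes, Chayes, Fröhlich and Russo [1] analysed the case $k=2$, $d=3$, and proposed the study of general $k$ and $d$. More recently, [5] found a sharp threshold for giant cycles on the torus, [9, 6] related a dependent version of the model to Potts lattice gauge theory, and [7] treated the deconfinement transition when $k=d-1$.

For ordinary percolation, the main source of strict inequalities between critical points is the enhancement principle of Aizenman and Grimmett [2], which followed work of Menshikov [10]. It says that a local rule able to create a doubly infinite path lowers the critical point. Its proof requires a deterministic step, in which a pivotal edge or site is replaced by a pivotal application of the rule. This step is delicate even for paths. Balister, Bollobás and Riordan [3] showed that the lemma used in [2] is false, and they repaired the argument in several cases, including bond percolation on $\mathbb Z^d$.

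For surfaces, the closest results are in [5, 6], where thresholds on the torus are shown to be strictly monotone in $k$ and $d$. Those proofs use a coupling in which an extra layer of the lattice gives every plaquette of a slice an additional chance to be open. Such a coupling does not cover a rule that acts on a sparse set, or one that is triggered by the surrounding configuration. The case $k=d-1$ is dual to bond percolation, but for $2\le k\le d-2$ we know of no general enhancement theorem. That range includes the self-dual model of $2$-plaquettes in $\mathbb Z^4$, which was singled out in [1].

We prove the enhancement principle for every $k$ and $d$; see Theorem 1.

### 1.1 Notation and Results

Fix $d\ge2$, $1\le k\le d-1$, and a field $\mathbb F$. We identify each cell of the cubical complex $\mathbb Z^d$ with its midpoint, so a $j$-cell is a point of $(\frac12\mathbb Z)^d$ with exactly $j$ non-integer coordinates. Distances are measured between midpoints, in the supremum norm $|\cdot|$. A *plaquette* is a $k$-cell, and $Q_n$ is the set of plaquettes in $[-n,n]^d$. A *configuration* is a set $\omega$ of plaquettes, whose members are called open. Under $\mathbb P_p$, plaquettes are open independently with probability $p$.

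A $j$-*chain* is an $\mathbb F$-valued function on the oriented $j$-cells. Chains have finite support unless we say otherwise, but the boundary operator $\partial$ also makes sense for infinite chains. A *cycle* is a chain with boundary zero. For a $(k-1)$-chain $\gamma$, let
$$V_\gamma=\{\omega:\ \gamma=\partial c\text{ for some finite $k$-chain $c$ supported in }\omega\}.$$
Let $\gamma_n$ be the boundary of the cube $[0,n]^k\times\{0\}^{d-k}$. A measure $\mathbb P$ obeys the *area law*, respectively the *perimeter law*, if
$$\limsup_{n\to\infty} n^{-k}\log\mathbb P(V_{\gamma_n})<0,\qquad\text{respectively}\qquad\liminf_{n\to\infty} n^{-(k-1)}\log\mathbb P(V_{\gamma_n})>-\infty .$$
Let $p_{\rm area}$ be the supremum of the $p$ for which $\mathbb P_p$ obeys the area law, and $p_{\rm per}$ the infimum of those for which it obeys the perimeter law. Then $0<p_{\rm area}\le p_{\rm per}<1$ (Lemma 13). We will not need to know whether the two points coincide.

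A *rule* of range $r\in\mathbb N$ assigns to each $\omega$ a set $\mathcal R(\omega)\subset Q_r$ that depends only on $\omega\cap Q_r$. No monotonicity or symmetry is assumed. Write $\mathcal R_x(\omega)=x+\mathcal R(\omega-x)$. For $\eta\subset\mathbb Z^d$, the corresponding *enhancement* and *diminishment* are
$$\omega^{+\eta}=\omega\cup\bigcup_{x\in\eta}\mathcal R_x(\omega),\qquad \omega^{-\eta}=\omega\setminus\bigcup_{x\in\eta}\mathcal R_x(\omega).$$
We fix one of the two signs and write it as $\pm$.

A set is *$\ell$-dense* if every point of $\mathbb Z^d$ is within distance $\ell$ of it. Given an $\ell$-dense $\Gamma\subset\mathbb Z^d$, let $\eta$ contain each point of $\Gamma$ independently with probability $s$. We write $\mathbb P^\pm_{p,s}$ for the law of $\omega^{\pm\eta}$, where $\omega$ has law $\mathbb P_p$ and is independent of $\eta$.

**Definition 1** (Essential rule)**.** The enhancement or diminishment is *essential* if there is a configuration $\omega^*$ with the following property. Let $\omega^\downarrow\subset\omega^\uparrow$ be the smaller and the larger of $\omega^*$ and $(\omega^*)^{\pm\{0\}}$. Then $\omega^\uparrow$ supports an infinite cycle that does not agree, outside a finite set, with any cycle supported in $\omega^\downarrow$.

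In the next two examples, $\sigma$ is a fixed plaquette and $\Pi$ is the set of plaquettes in the $k$-plane through $\sigma$. Note that $\Pi$ supports an infinite cycle, while $\Pi\setminus\{\sigma\}$ supports no nonzero cycle.

**Example 2** (Sparse reinforcement)**.** Take $\mathcal R(\omega)=\{\sigma\}$ and $\Gamma=m\mathbb Z^d$, with $m$ as large as we like. The enhancement is essential, with $\omega^*=\Pi\setminus\{\sigma\}$.

**Example 3** (Pinholes)**.** Take $\mathcal R(\omega)=\{\sigma\}$ if the $2k$ neighbours of $\sigma$ in $\Pi$ are open, and $\mathcal R(\omega)=\varnothing$ otherwise. The enhancement plugs holes in flat pieces of surface, and the diminishment makes such holes. Both are essential, with $\omega^*=\Pi\setminus\{\sigma\}$ and $\omega^*=\Pi$ respectively.

Some such hypothesis is needed. For instance, opening $\sigma$ when the other faces of a $(k+1)$-cell containing it are open has no effect on any $V_\gamma$.

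**Theorem 1.** *Fix an essential enhancement or diminishment, and fix $\ell\in\mathbb N$, $s\in(0,1]$ and $\epsilon>0$. There is a $\delta>0$ such that, for every $\ell$-dense $\Gamma$, every $p\in[2\epsilon,1-2\epsilon]$, and every boundary $\gamma$ lying in the hyperplane $\{y_d=0\}$,*
$$\mathbb P^+_{p,s}(V_\gamma)\ge\mathbb P_{p+\delta}(V_\gamma),\qquad\text{respectively}\qquad\mathbb P^-_{p,s}(V_\gamma)\le\mathbb P_{p-\delta}(V_\gamma).\tag{1}$$
*In particular both critical points move. That is, for some $\delta>0$:*

*(I) for an enhancement, the area law fails for all $p>p_{\rm area}-\delta$, and the perimeter law holds for all $p>p_{\rm per}-\delta$;*

*(II) for a diminishment, the area law holds for all $p<p_{\rm area}+\delta$, and the perimeter law fails for all $p<p_{\rm per}+\delta$.*

The same definitions make sense on the torus $\mathbb T_N=\mathbb Z^d/N\mathbb Z^d$. Let $g(\omega)$ be the dimension of the subspace of $H_k(\mathbb T_N;\mathbb F)$ represented by cycles supported in $\omega$. This counts the independent *giant cycles*, and $0\le g\le\binom dk$. Define $\lambda_N$ by $\mathbb P_{\lambda_N}(g>0)=\frac12$.

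When $\operatorname{char}\mathbb F\ne2$, Duncan, Kahle and Schweinhart [5, Theorems 1 and 3] proved that $0<\liminf\lambda_N\le\limsup\lambda_N<1$, and that for each $a>0$,
$$\mathbb P_{\lambda_N-a}(g=0)\to1,\qquad \mathbb P_{\lambda_N+a}\Big(g=\tbinom dk\Big)\to1.\tag{2}$$
They also proved that $\lambda_N$ may be replaced by $\frac12$ if $d=2k$.

**Theorem 2.** *Under the hypotheses of Theorem 1 there is a $\delta>0$ such that, for all large $N$, all $\ell$-dense $\Gamma\subset\mathbb T_N$ and all $p\in[2\epsilon,1-2\epsilon]$,*
$$\mathbb E^+_{p,s}[g]\ge\mathbb E_{p+\delta}[g],\qquad\text{respectively}\qquad\mathbb E^-_{p,s}[g]\le\mathbb E_{p-\delta}[g].$$
*If $\operatorname{char}\mathbb F\neq2$, it follows that for some $a>0$,*
$$\mathbb P^+_{\lambda_N-a,s}\Big(g=\tbinom dk\Big)\to1,\qquad\text{respectively}\qquad\mathbb P^-_{\lambda_N+a,s}(g=0)\to1 .$$
*Here $\lambda_N$ may be replaced by $\frac12$ if $d=2k$.*

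Our last result concerns the *plaquette random-cluster model* of [9, 6]. Given $q\ge1$ and parameters $\mathbf p=(p_\sigma)$, this gives $\omega\subset Q_n$ probability proportional to
$$q^{-\operatorname{rank}\{\partial\sigma:\ \sigma\in\omega\}}\prod_{\sigma\in\omega}\frac{p_\sigma}{1-p_\sigma}.$$
Let $\phi_{\mathbf p}$ be the limit of these measures, which increase with $n$. If $q$ is prime and $\mathbb F=\mathbb F_q$, then $\phi_{\mathbf p}(V_\gamma)$ is the Wilson loop expectation of $q$-state Potts lattice gauge theory, with couplings $\beta_\sigma=-\log(1-p_\sigma)$; see [6].

**Theorem 3.** *Let $q>1$, $\ell\in\mathbb N$ and $0<s\le\epsilon$. There is a $\delta>0$ such that, for every $\ell$-dense set $\Sigma$ of plaquettes and every $\mathbf p$ with values in $[2\epsilon,1-2\epsilon]$, the measure $\phi_{\mathbf p+s\mathbf 1_\Sigma}$ stochastically dominates $\phi_{\mathbf p+\delta}$.*

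In particular, increasing the couplings of Potts lattice gauge theory on any periodic set of plaquettes strictly lowers the critical points for both laws. For $k=1$, strict monotonicity of this kind is due to Bezuidenhout, Grimmett and Kesten [4].

We prove Theorems 1 and 2 with the two-parameter differential inequality of [2]. The new work is in the deterministic step. The configuration outside a box may impose many linked and knotted boundaries on the surfaces inside it, and the rule may act only in the presence of a pattern that is just as complicated. We do not construct a surface joining the two. Instead we consider the set of all plaquettes that can be made pivotal by changes within the box, and show that it satisfies a linear conservation law. Section 2 establishes this law and the other facts about surfaces that we need. The theorems are proved in Section 3.

**Remark 4.** When $k=1$, an enhancement that is essential in the sense of [2] is essential in ours. Suppose that $\omega^\uparrow$ contains a doubly infinite path and $\omega^\downarrow$ does not. The two tails of the path then lie in different components of $\omega^\downarrow$. A cycle in $\omega^\downarrow$ that agreed with the path outside a finite set would restrict, on one component, to a ray plus a finite chain. The coefficients of the boundary of such a chain sum to $\pm1$, so it is not a cycle.

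**Remark 5.** The assumption that $\mathbb F$ is a field is used in Lemmas 9 and 12. We do not claim Theorem 1 for integer coefficients.

## 2 Surfaces

In this section the lattice is $\mathbb Z^d$ or $\mathbb T_N$. Let $\mathbb V$ be the space of finite $k$-chains modulo boundaries of finite $(k+1)$-chains, and write $[c]$ for the class of $c$. Chains in the same class have the same boundary. For a configuration $\omega$, let $\langle\omega\rangle$ be the span of $\{[\sigma]:\sigma\in\omega\}$. Every finite $k$-cycle in $\mathbb Z^d$, or in a solid box, is a boundary there. Therefore, in $\mathbb Z^d$,
$$\omega\in V_{\partial\rho}\iff[\rho]\in\langle\omega\rangle .$$

A *cocycle* is a linear functional on $\mathbb V$, viewed as a function on plaquettes. Any function $\varphi$ on the $(k-1)$-cells gives a cocycle $\partial^*\varphi(\sigma)=\varphi(\partial\sigma)$. Every cocycle on $\mathbb Z^d$ has this form, since $\mathbb R^d$ is contractible.

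### 2.1 Facts about chains

Solid boxes will always have integer corners and nonempty interior. A cell is *interior* to a box if its midpoint lies in the interior of the box.

**Lemma 6.** *Let $\Lambda$ be a solid box. Let $c$ be a $k$-chain, possibly infinite, such that $\partial c$ vanishes on the cells interior to $\Lambda$. Then there is a $(k+1)$-chain $y$ in $\Lambda$ such that $c-\partial y$ vanishes on the plaquettes interior to $\Lambda$.*

*Proof.* Every plaquette incident to an interior $(k-1)$-cell is itself interior. The restriction of $c$ to the interior plaquettes is therefore a cycle relative to $\partial\Lambda$. Now use $H_k(\Lambda,\partial\Lambda;\mathbb F)=0$, which holds because $k<d$. ∎

Two distinct plaquettes are *linked* by $(c,e)$ if both are faces of the $(k+1)$-cell $c$, and both have the $(k-1)$-cell $e$ as a face. No third plaquette has both of these properties. A *region* is a union of unit $d$-cubes that is connected through $(d-1)$-dimensional faces.

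**Lemma 7.** *Any two plaquettes in a region $U$ are joined by a sequence of links $(c,e)$ with $c\subset U$.*

*Proof.* The plaquettes of $[0,1]^d$ are the points of $\{0,\frac12,1\}^d$ with exactly $k$ coordinates equal to $\frac12$. Crossing a link changes one $\frac12$ to either $0$ or $1$, and changes one integer coordinate to $\frac12$. Since $1\le k\le d-1$, such moves can bring the halves to any $k$ positions. Two successive moves can reset a chosen integer coordinate while restoring all the others. This proves the claim for a single cube. Two cubes with a common $(d-1)$-face have a common plaquette, so the general case follows. ∎

### 2.2 Live plaquettes

Let $w\in\mathbb V$. We say that $\sigma$ is *pivotal for $w$ in $\omega$* if $w\in\langle\omega\cup\{\sigma\}\rangle$ but $w\notin\langle\omega\setminus\{\sigma\}\rangle$.

**Definition 8** (Live plaquette)**.** Let $\zeta$ be a configuration, and let $B$ be a finite set of plaquettes disjoint from $\zeta$. A plaquette $\sigma\in B$ is *live* if it is pivotal for $w$ in $\zeta\cup S$ for some $S\subset B$. Let $L=L(w,\zeta,B)$ be the set of live plaquettes.

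The next lemma is a form of Whitney's decomposition of a matroid into connected components [12]; see [11, Chapter 4]. We give the standard argument in the form that we need.

**Lemma 9.** *In the quotient $\mathbb V/\langle\zeta\rangle$, the spans of $L$ and of $B\setminus L$ intersect only in $0$.*

*Proof.* Work in the quotient, and use the same symbol for a plaquette and its image. If $w=0$ or $w\notin\operatorname{span}B$ then $L$ is empty, so assume otherwise.

Let $T\subset B$ be a basis of $\operatorname{span}B$. Form a bipartite graph $G_T$ with vertex classes $T$ and $(B\setminus T)\cup\{w\}$, joining $v$ to $t\in T$ when $t$ occurs in the expansion of $v$. Let $L_T$ be the set of plaquettes connected to $w$ in $G_T$. Then $w$ and all members of $L_T$ lie in $\operatorname{span}(T\cap L_T)$, while all members of $B\setminus L_T$ lie in $\operatorname{span}(T\setminus L_T)$. It is therefore enough to show that $L=L_T$.

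Suppose that $\sigma\notin L_T$ and $w\in\operatorname{span}(S\cup\{\sigma\})$. Projecting onto $\operatorname{span}(T\cap L_T)$ along $\operatorname{span}(T\setminus L_T)$ gives $w\in\operatorname{span}(S\cap L_T)$. So $\sigma$ is not live.

For the converse we use induction on the distance from $w$ to $\sigma$ in $G_T$, for all bases $T$ at once. If the distance is $1$, then $\sigma$ occurs in the expansion of $w$, so it is pivotal with $S=T$. Otherwise, let $w,t_1,v_1,t_2,v_2,\dots$ be a shortest path ending at $\sigma$. The set $T'=(T\setminus\{t_1\})\cup\{v_1\}$ is a basis, and $v_1$ occurs in the expansion of $w$ in $T'$. If $\sigma=v_1$ we are done.

If not, then because the path is shortest, $t_2$ occurs in the $T$-expansion of $v_1$ but not in that of $w$. Hence $t_2$ occurs in the $T'$-expansion of $w$. For the same reason, $t_1$ occurs in none of $v_2,v_3,\dots$, so their expansions are unchanged. Thus $w,t_2,v_2,\dots,\sigma$ is a shorter path in $G_{T'}$, and the induction hypothesis applies. ∎

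**Corollary 10** (Conservation law)**.** *Let $z$ be the boundary of a finite $(k+1)$-chain, with $z$ supported in $\zeta\cup B$. Let $\psi$ be a cocycle that vanishes on $\zeta$. Then*
$$\sum_{\sigma\in L}z(\sigma)\psi(\sigma)=\sum_{\sigma\in B\setminus L}z(\sigma)\psi(\sigma)=0 .$$

*Proof.* Since $[z]=0$, the restrictions of $z$ to $L$ and to $B\setminus L$ have opposite images in $\mathbb V/\langle\zeta\rangle$. By Lemma 9 both images are zero. The functional $\psi$ vanishes on $\langle\zeta\rangle$, so it vanishes on both restrictions. ∎

**Corollary 11.** *Let $U$ be a region whose plaquettes all belong to $B$. Suppose that no plaquette of $\zeta$ has a $(k-1)$-face in $U$. Then either all plaquettes of $U$ are live, or none is.*

*Proof.* Let $\sigma$ and $\tau$ be linked by $(c,e)$, with $c\subset U$. Apply Corollary 10 with $z=\partial c$ and $\psi=\partial^*\mathbf 1_e$. The product $z\psi$ is nonzero exactly at $\sigma$ and $\tau$, so $L$ cannot contain just one of them. The result follows from Lemma 7. ∎

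### 2.3 Essential rules

We now replace the infinite cycle in Definition 1 by a finite cycle and a finitely supported cocycle. Near the origin, these meet in a single plaquette.

**Lemma 12.** *Suppose that the rule is essential, and let $\omega^\downarrow\subset\omega^\uparrow$ be as in Definition 1. There exist $\sigma^*\in Q_r$ and $\xi\subset Q_r\setminus\{\sigma^*\}$ with*
$$\omega^\downarrow\cap Q_r\subset\xi,\qquad \xi\cup\{\sigma^*\}\subset\omega^\uparrow .$$
*There also exist a $(k+1)$-chain $y$ and a function $\varphi$ on $(k-1)$-cells, both supported in $[-r-2,r+2]^d$, such that $z=\partial y$ and $\psi=\partial^*\varphi$ satisfy:*

*(i) $z$ vanishes on $Q_r\setminus(\xi\cup\{\sigma^*\})$, and $\psi$ vanishes on $\xi$;*

*(ii) among the plaquettes with $|\sigma|<r+2$, we have $z(\sigma)\psi(\sigma)\ne0$ if and only if $\sigma=\sigma^*$.*

*Proof.* Call an infinite cycle *new* if it does not agree, outside a finite set, with a cycle supported in $\omega^\downarrow$. Add the plaquettes of $\omega^\uparrow\setminus\omega^\downarrow\subset Q_r$ to $\omega^\downarrow$ one at a time, and stop when a new cycle $z^\infty$ is first supported. Let $\sigma^*$ be the last plaquette added, and let $\xi^\infty$ be the configuration just before it was added. Then $z^\infty(\sigma^*)\ne0$.

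We claim that $[\sigma^*]\notin\langle\xi^\infty\rangle$. Otherwise there is a finite chain $c$ in $\xi^\infty$ for which $\sigma^*-c$ is a cycle. But then $z^\infty-z^\infty(\sigma^*)(\sigma^*-c)$ is a new cycle supported in $\xi^\infty$, contrary to our stopping rule. It follows that some cocycle $\partial^*\varphi^\infty$ vanishes on $\xi^\infty$ and equals $1$ at $\sigma^*$.

Put $\xi=\xi^\infty\cap Q_r$ and $\Lambda=[-r-2,r+2]^d$. Let $\varphi$ be the restriction of $\varphi^\infty$ to $\Lambda$, so that $\psi=\partial^*\varphi^\infty$ on $Q_{r+2}$. Lemma 6 provides a $y$ in $\Lambda$ with $\partial y=z^\infty$ on the interior plaquettes of $\Lambda$. Both (i) and (ii) now hold, because $z^\infty$ is supported in $\xi^\infty\cup\{\sigma^*\}$ and $\partial^*\varphi^\infty$ vanishes on $\xi^\infty$. ∎

### 2.4 The critical points

The following standard estimates (compare [1, 6]) are included to cover all $k$, $d$ and $\mathbb F$.

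**Lemma 13.** $0<p_{\rm area}\le p_{\rm per}<1$.

*Proof.* The middle inequality holds by monotonicity in $p$, since the two laws exclude each other. Write $|\gamma_n|=2kn^{k-1}$ for the number of cells in $\gamma_n$. Below, $A=A(d)$ denotes a constant from the usual count of connected sets.

Suppose that $\gamma_n=\partial c$. Projecting onto the first $k$ coordinates shows that $c$ has at least $n^k$ plaquettes. Join two plaquettes when they share a $(k-1)$-face. Any component of the support of $c$ with no face in $\gamma_n$ carries a cycle, and may be discarded. There are at most $A^{m+|\gamma_n|}$ sets of $m$ plaquettes all of whose components have a face in $\gamma_n$. Thus
$$\mathbb P_p(V_{\gamma_n})\le A^{|\gamma_n|}\sum_{m\ge n^k}(Ap)^m,$$
and the area law holds for small $p$.

For the perimeter law, join two plaquettes when they lie in a common $(k+1)$-cell. For a $(k-1)$-cell $e$, let $G_e$ be the event that no finite connected set $C$ of closed plaquettes comes within distance $2|C|$ of $e$. This event is increasing, and on it all closed clusters are finite. For $p$ near $1$,
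$$\mathbb P_p(G_e^c)\le\sum_{m\ge1}(8m+1)^dA^m(1-p)^m\le\tfrac12 .$$

Write $\gamma_n=\partial\rho$. Suppose that $G_e$ occurs for every $e$ in $\gamma_n$, but $V_{\gamma_n}$ fails. Then there is a cocycle $\psi$ that vanishes on $\omega$ and has $\psi(\rho)\ne0$. Its restriction $\psi_C$ to each closed cluster $C$ is again a cocycle, so $\psi_C(\rho)\ne0$ for some $C$. The plaquettes of $C$ are interior to a box $\Lambda$ with sides at most $2|C|$. No cell of $\gamma_n$ is interior to $\Lambda$, so Lemma 6 gives $\psi_C(\rho)=0$, a contradiction. Harris' inequality now gives $\mathbb P_p(V_{\gamma_n})\ge2^{-|\gamma_n|}$. ∎

The measure $\phi_p$ lies stochastically between $\mathbb P_{p/q}$ and $\mathbb P_p$, so its two critical points also lie in $(0,1)$.

## 3 Enhancement

We now prove the theorems. Subsections 3.1 and 3.2 deal with independent plaquettes, and Subsection 3.3 with the random-cluster model.

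Fix an essential enhancement or diminishment of range $r$. We treat two finite settings together, each specified by a set $H$ of plaquettes and a subspace $W\subset\mathbb V$.

- **(A)** The lattice is $\mathbb Z^d$, $H=Q_n$, and $W$ is spanned by $[\rho]$, where $\gamma=\partial\rho$ lies in $\{y_d=0\}$.
- **(B)** The lattice is $\mathbb T_N$, $H$ is the set of all plaquettes, and $W=H_k(\mathbb T_N;\mathbb F)$ is the space of classes of cycles.

For $\omega\subset H$ let
$$f(\omega)=\dim(W\cap\langle\omega\rangle).$$
This is the indicator of $V_\gamma$ in (A), where we may assume that $\gamma\neq0$. It equals $g$ in (B). In either case it is increasing and at most $2^d$.

Let $\Gamma_H=\{x\in\Gamma:x+Q_r\subset H\}$. For $\omega\subset H$ and $\eta\subset\Gamma_H$, put $F(\omega,\eta)=f(\omega^{\pm\eta})$. Let $\Theta(t,u)$ be the expectation of $F$ when plaquettes belong to $\omega$ with probability $t$ and sites belong to $\eta$ with probability $u$, all independently. The function $\pm F$ is increasing in $\eta$, so $\pm\partial_u\Theta\ge0$.

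**Proposition 14.** *For each $\epsilon>0$ there is a constant $C=C(d,r,\ell,\epsilon)$ such that*
$$|\partial_t\Theta|\le C\,|\partial_u\Theta|\qquad\text{on }[\epsilon,1-\epsilon]^2,$$
*provided $n$ or $N$ exceeds a constant depending only on $d,r,\ell$.*

*Proof of Theorems 1 and 2 (assuming Proposition 14).* By monotonicity in $s$ we may assume that $s\le\frac12$. Let $C$ be the constant of Proposition 14 for $\min(\epsilon,s/2)$, and set $\delta=\min(\epsilon,s/(2C))$. Along the segment
$$(t,u)=\big(p\pm(1-\lambda)\delta,\ (1+\lambda)s/2\big),\qquad0\le\lambda\le1,$$
we have
$$\pm\frac{d\Theta}{d\lambda}=-\delta\,\partial_t\Theta+\frac s2|\partial_u\Theta|\ge0 .$$
Therefore
$$\pm\Theta(p,s)\ge\pm\Theta(p\pm\delta,s/2)\ge\pm\Theta(p\pm\delta,0).\tag{3}$$

In setting (B), this is the first assertion of Theorem 2. Choose $\epsilon$ so that $\lambda_N\in[3\epsilon,1-3\epsilon]$ for large $N$. The second assertion then follows from (2) with $a=\delta/2$, because $g$ takes values in $\{0,\dots,\binom dk\}$.

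In setting (A), let $V^n_\gamma$ be the event that $\gamma$ bounds an open chain in $Q_n$. These events increase to $V_\gamma$. For an enhancement, the finite-volume configuration is contained in the infinite-volume one, so (3) gives
$$\mathbb P^+_{p,s}(V_\gamma)\ge\Theta(p,s)\ge\mathbb P_{p+\delta}(V^n_\gamma).$$
For a diminishment, the finite-volume configuration contains the part of the infinite-volume one that lies in $Q_n$, so
$$\mathbb P^-_{p,s}(V^n_\gamma)\le\Theta(p,s)\le\mathbb P_{p-\delta}(V_\gamma).$$
Letting $n\to\infty$ proves (1).

Finally, use Lemma 13 to choose $\epsilon$ with $p_{\rm area},p_{\rm per}\in[3\epsilon,1-3\epsilon]$. Each $\gamma_n$ lies in $\{y_d=0\}$, so (1) gives (I) and (II) for $p$ within $\delta$ of the relevant critical point. For the remaining values of $p$ it suffices that $\mathbb P^+_{p,s}$ dominates $\mathbb P_p$, and $\mathbb P_p$ dominates $\mathbb P^-_{p,s}$. ∎

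### 3.1 The perturbed model

Set
$$R=r+4,\qquad K=R+2\ell+1,$$
and assume that $n,N\ge2(K+r)+5$. Call $x\in\Gamma$ an *anchor* for $\sigma\in H$ if $|\sigma-x|\le K$ and $x+Q_R\subset H$, and if in addition $|x_d|\ge R$ in setting (A).

Every $\sigma\in H$ has an anchor. This is clear in (B). In (A), there is a lattice point $v$ with $|v-\sigma|\le R+\ell+1$, $|v|\le n-R-\ell$ and $|v_d|\ge R+\ell$. Any point of $\Gamma$ within distance $\ell$ of $v$ is an anchor.

The deterministic step is the following.

**Proposition 15.** *Let $\omega\subset H$ and $\sigma\in H$ satisfy $f(\omega\cup\{\sigma\})\ne f(\omega\setminus\{\sigma\})$, and let $x$ be an anchor for $\sigma$. There is a configuration $\bar\omega\subset H$, agreeing with $\omega$ outside $x+Q_{K+1}$, such that $f(\bar\omega^{\pm\{x\}})\ne f(\bar\omega)$.*

We postpone its proof, and first deduce the differential inequality by the argument of [2].

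*Proof of Proposition 14 (assuming Proposition 15).* Call a plaquette or a site *decisive* in $(\omega,\eta)$ if changing its state changes $F$. Since $F$ is integer-valued and monotone in $\eta$, Russo's formula gives
$$|\partial_t\Theta|\le2^d\sum_{\sigma\in H}\mathbb P(\sigma\text{ decisive}),\qquad|\partial_u\Theta|\ge\sum_{v\in\Gamma_H}\mathbb P(v\text{ decisive}).\tag{4}$$

Fix $\sigma\in H$ and an anchor $x$ for it. Let $X_\sigma$ be the set of $v\in\Gamma_H$ with $|v-x|\le K+1+r$. Suppose that $\sigma$ is decisive in $(\omega,\eta)$. We will make some site of $X_\sigma$ decisive, changing only plaquettes of $x+Q_{K+1}$ and sites of $X_\sigma$.

Delete the sites of $X_\sigma$ from $\eta$ one at a time. If some deletion changes $F(\omega\cup\{\sigma\},\cdot)$ or $F(\omega\setminus\{\sigma\},\cdot)$, then we have found a decisive site. Otherwise $\sigma$ is still decisive in $(\omega,\eta')$, where $\eta'=\eta\setminus X_\sigma$.

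The rules at the sites of $\eta'$ neither read nor alter any plaquette of $x+Q_{K+1}$. So Proposition 15 applies to the configuration $\omega^{\pm\eta'}$, and produces some $\bar\omega$. Let $\omega'$ agree with $\bar\omega$ on $x+Q_{K+1}$ and with $\omega$ elsewhere. Then
$$(\omega')^{\pm\eta'}=\bar\omega,\qquad(\omega')^{\pm(\eta'\cup\{x\})}=\bar\omega^{\pm\{x\}},$$
so $x$ is decisive in $(\omega',\eta')$.

In either case we have changed only variables in a fixed set, whose size is at most some $M=M(d,r,\ell)$. The modification is therefore at most $2^M$-to-one, and it multiplies probabilities by at least $\epsilon^M$. Hence
$$\mathbb P(\sigma\text{ decisive})\le(2/\epsilon)^M\sum_{v\in X_\sigma}\mathbb P(v\text{ decisive}).$$
Each $v$ belongs to $X_\sigma$ for a bounded number of $\sigma$. Summing over $\sigma$ and using (4) completes the proof. ∎

### 3.2 Local modification

It remains to prove Proposition 15. We first move the pivotal plaquette close to the anchor. We then install the pattern $\xi$ of Lemma 12, and check that some plaquette on a surrounding shell is live. The conservation law spreads this property over the whole shell, and then carries it into the pattern.

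*Proof of Proposition 15.* Translate coordinates so that $x=0$. Let $\sigma^*,\xi,z,\psi$ be as in Lemma 12. The chain $y$ and the function $\varphi$ of that lemma are supported in a cube that embeds in $\mathbb T_N$, so $z$ is a boundary and $\psi$ is a cocycle in either setting.

Since $f(\omega\cup\{\sigma\})\ne f(\omega\setminus\{\sigma\})$, there is a $w\in W$ for which $\sigma$ is pivotal in $\omega$. Let $\Lambda=[-r-3,r+3]^d$. Then
$$\text{if }[c]=w,\text{ then }\partial c\text{ vanishes on the cells interior to }\Lambda.\tag{5}$$
Indeed, in (B) we have $\partial c=0$. In (A), $\partial c$ is a multiple of $\gamma$, which lies in a hyperplane at distance at least $R$ from the anchor.

**Moving the pivotal plaquette.** Take $B=H\cap Q_{K+1}$ and $\zeta=\omega\setminus B$. Then $\sigma$ is live. The plaquettes of $H\cap Q_K$ are those of a solid box, which contains both $\sigma$ and $Q_R$. No plaquette of $\zeta$ has a face in this box. By Corollary 11, every plaquette of $Q_r$ is live. In particular there is an $\omega_1\subset H$, agreeing with $\omega$ outside $Q_{K+1}$, in which some plaquette of $Q_r$ is pivotal for $w$. Writing $\zeta_1=\omega_1\setminus Q_{r+3}$, we have
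$$w\notin\langle\zeta_1\rangle,\qquad w\in\langle\zeta_1\cup Q_{r+3}\rangle.\tag{6}$$

**Installing the pattern.** Let $\Sigma_0$ be the set of plaquettes lying in $\partial\Lambda$. We claim that
$$w\notin\langle\zeta_1\cup\xi\rangle,\qquad w\in\langle\zeta_1\cup\xi\cup\Sigma_0\rangle.\tag{7}$$

For the second statement, use (6) to write $w=[c]$ with $c$ supported in $\zeta_1\cup Q_{r+3}$. By (5) and Lemma 6, $c$ is equivalent to a chain supported in $\zeta_1\cup\Sigma_0$.

For the first, suppose that $w=[c_1+c_2]$, with $c_1$ supported in $\zeta_1$ and $c_2$ in $\xi$. The chain $\partial c_1$ vanishes on the cells interior to $\Lambda$. By (5), so does $\partial c_2$. But $\xi\subset Q_r$, so $\partial c_2$ is supported on interior cells, and hence $\partial c_2=0$. A cycle in a solid box is a boundary, so $w=[c_1]$. This contradicts (6), and proves (7).

Now add the plaquettes of $\Sigma_0$ to $\zeta_1\cup\xi$ one at a time. By (7), one of them is pivotal for $w$ at the moment it is added. Call it $\sigma_1$.

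**The shell is live.** From now on, liveness refers to
$$\zeta=(\omega_1\setminus Q_R)\cup\xi,\qquad B=(Q_R\setminus Q_r)\cup\{\sigma^*\}.$$
The configuration in which $\sigma_1$ was found to be pivotal has the form $\zeta\cup S$ with $S\subset B$. So $\sigma_1$ is live.

Since $d\ge2$, the shell $U=\{v\in\mathbb R^d:r+2\le|v|\le r+3\}$ is a region. It contains $\sigma_1$, and its plaquettes belong to $B$. Each face $e$ of a plaquette in $\zeta$ has $|e|\le r$ or $|e|\ge r+4$. Corollary 11 therefore shows that every plaquette of $U$ is live.

**The plaquette $\sigma^*$ is live.** The chain $z$ is supported in $Q_{r+2}$, and the cocycle $\psi$ in $Q_{r+3}$. By Lemma 12(i), $z$ is supported in $\zeta\cup B$ and $\psi$ vanishes on $\zeta$. So Corollary 10 gives
$$\sum_{\tau\in B\setminus L}z(\tau)\psi(\tau)=0 .$$
By Lemma 12(ii), the product $z\psi$ is nonzero at $\sigma^*$, and is otherwise supported on plaquettes with $|\tau|=r+2$. Those plaquettes lie in $U$, so they belong to $L$. If $\sigma^*$ were not live, the sum would have exactly one nonzero term. Therefore $\sigma^*$ is live.

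**Construction of $\bar\omega$.** We have shown that for some $S\subset Q_R\setminus Q_r$,
$$w\notin\langle\zeta\cup S\rangle,\qquad w\in\langle\zeta\cup S\cup\{\sigma^*\}\rangle.\tag{8}$$
With $\omega^*$ as in Definition 1, set
$$\bar\omega=(\omega_1\setminus Q_R)\cup S\cup(\omega^*\cap Q_r).$$
This is a subset of $H$, and it agrees with $\omega$ outside $Q_{K+1}$.

The rule at $0$ sees the same pattern in $\bar\omega$ as in $\omega^*$. So the two configurations $\bar\omega$ and $\bar\omega^{\pm\{0\}}$ agree outside $Q_r$, and on $Q_r$ one agrees with $\omega^\downarrow$ and the other with $\omega^\uparrow$. By Lemma 12, the smaller is contained in $\zeta\cup S$, and the larger contains $\zeta\cup S\cup\{\sigma^*\}$. By (8), $w$ lies in the span of the larger but not of the smaller. Since $w\in W$, they have different values of $f$. ∎

### 3.3 The random-cluster model

Let $q>1$, and let $\phi$ be the plaquette random-cluster measure on $H=Q_n$, with all parameters in $[\epsilon,1-\epsilon]$. Write $\omega_\sigma$ for the indicator that $\sigma$ is open.

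Rank is submodular, so $\phi$ satisfies the FKG lattice condition. By [8, Theorem 2.24], $\phi$ and its conditionings on the states of any set of plaquettes are positively associated, and they increase stochastically with the conditioned states. Also, given all the other plaquettes, each plaquette takes either state with probability at least $\epsilon/q$.

**Lemma 16.** *There is a $b=b(d,q,\epsilon)>0$ with the following property. If $\sigma$ and $\tau$ are linked by $(c,e)$ with $c\subset[-n,n]^d$, then for every increasing function $h$,*
$$\operatorname{Cov}(h,\omega_\tau)\ge b\operatorname{Cov}(h,\omega_\sigma).$$

*Proof.* We first bound $\operatorname{Cov}(\omega_\sigma,\omega_\tau)$ from below. Let $\omega'=\omega\setminus\{\sigma,\tau\}$. The conditional means of $\omega_\sigma$ and $\omega_\tau$ given $\omega'$ are increasing in $\omega'$, so they are positively correlated. It follows that
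$$\operatorname{Cov}(\omega_\sigma,\omega_\tau)\ge\phi\big[\operatorname{Cov}(\omega_\sigma,\omega_\tau\mid\omega')\big],$$
and the conditional covariance is never negative.

With probability bounded below, all other faces of $c$ are open and all other plaquettes incident to $e$ are closed. On this event $[\sigma]$ and $[\tau]$ are nonzero and proportional modulo $\langle\omega'\rangle$. Writing $\kappa_\sigma=p_\sigma/(1-p_\sigma)$, the four states of $(\omega_\sigma,\omega_\tau)$ then have conditional weights $1$, $\kappa_\sigma/q$, $\kappa_\tau/q$ and $\kappa_\sigma\kappa_\tau/q$. If $Z$ is their sum, the conditional covariance is $\kappa_\sigma\kappa_\tau(q^{-1}-q^{-2})/Z^2$. Hence $\operatorname{Cov}(\omega_\sigma,\omega_\tau)\ge b$ for some $b=b(d,q,\epsilon)>0$.

Now let $h_{ij}=\phi[h\mid\omega_\sigma=i,\omega_\tau=j]$, which is increasing in $i$ and $j$. Let $a_j=\phi(\omega_\sigma=1\mid\omega_\tau=j)$. Then
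$$\begin{aligned}\phi[h\mid\omega_\tau=1]-\phi[h\mid\omega_\tau=0]&=a_1h_{11}+(1-a_1)h_{01}-a_0h_{10}-(1-a_0)h_{00}\\&\ge(a_1-a_0)(h_{11}-h_{00}).\end{aligned}$$
Multiplying by $\operatorname{Var}(\omega_\tau)$ gives
$$\operatorname{Cov}(h,\omega_\tau)\ge\operatorname{Cov}(\omega_\sigma,\omega_\tau)\,(h_{11}-h_{00}).$$
Since $\operatorname{Cov}(h,\omega_\sigma)\le h_{11}-h_{00}$, the lemma follows. ∎

*Proof of Theorem 3.* Let $n$ be large. By Lemma 7, each $\sigma\in H$ is joined to a plaquette of $\Sigma\cap H$ by a sequence of links in $[-n,n]^d$, whose length is bounded in terms of $d$ and $\ell$. Iterating Lemma 16 and summing, we obtain
$$\sum_{\sigma\in H}\operatorname{Cov}(h,\omega_\sigma)\le C\sum_{\tau\in\Sigma\cap H}\operatorname{Cov}(h,\omega_\tau)\tag{9}$$
for all increasing $h$, where $C=C(d,q,\ell,\epsilon)\ge1$.

Put $\delta=\epsilon s/C$ and $\mathbf p(\lambda)=\mathbf p+(1-\lambda)\delta+\lambda s\mathbf 1_\Sigma$ for $0\le\lambda\le1$. These parameters lie in $[\epsilon,1-\epsilon]$, and
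$$\frac{d}{d\lambda}\phi[h]=\sum_{\sigma\in H}\frac{s\mathbf 1_\Sigma(\sigma)-\delta}{p_\sigma(\lambda)(1-p_\sigma(\lambda))}\operatorname{Cov}(h,\omega_\sigma).$$
Each denominator lies in $[\epsilon/2,1/4]$, and each covariance is nonnegative. By (9), the derivative is at least
$$\Big(4s-\frac{2C\delta}{\epsilon}\Big)\sum_{\tau\in\Sigma\cap H}\operatorname{Cov}(h,\omega_\tau)\ge0 .$$
This proves the domination on $Q_n$, with $\delta$ independent of $n$. It passes to the limit as $n\to\infty$. ∎
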